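# Strong convergence without exponential moments of the scheme: a short proof of the Hutzenthaler–Jentzen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Jentzen proved a perturbation estimate for stochastic differential equations with non-globally monotone coefficients. They deduced that the stopped increment-tamed Euler scheme converges with strong order 1/2. Their deduction, like its later variants, rests on a separate and difficult theorem: the scheme has exponential moments uniformly in the step size. We give a short proof that does not need this theorem, or any moment bound for the scheme that is uniform in the step size. We prove both the perturbation estimate and the convergence theorem at full strength, starting from Itô's formula. The argument also covers the untamed stopped Euler scheme, for which the exponential moments can be infinite.

## 1. The theorems

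Let $H$ and $\mathcal U$ be separable real Hilbert spaces and let $T\in(0,\infty)$. Let $W$ be a cylindrical Wiener process on $\mathcal U$ for a filtration satisfying the usual conditions. Let $D\subseteq H$, $\mu:D\to H$ and $\sigma:D\to HS(\mathcal U,H)$ be Borel. We write $|\cdot|$ for Hilbert and Hilbert–Schmidt norms. Consider continuous adapted $D$-valued processes with
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad dY_t=a_t\,dt+b_t\,dW_t .$$
Here $a,b$ are predictable, and $|a|+|b|^2+|\mu(X)|+|\sigma(X)|^2+|\mu(Y)|+|\sigma(Y)|^2$ is a.s. integrable on $[0,T]$.

Write $\|\cdot\|_r$ for the $L^r(\Omega)$ (quasi-)norm, and put $\|f\|_{p,\tau}=(\mathbb E\int_0^\tau|f_s|^p\,ds)^{1/p}$. We use the conventions $0/0=0\cdot\infty=1/\infty=0$, $1/0=\infty$ and $0^0=1$. Define
$$\kappa_{p,\varepsilon}(x,y)=\frac{\langle x-y,\mu(x)-\mu(y)\rangle+\frac{(p-1)(1+\varepsilon)}2|\sigma(x)-\sigma(y)|^2}{|x-y|^2}.$$

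**Theorem 1 (perturbation estimate; [HJ, Theorem 1.2]).** *Let $p\in[2,\infty)$, $\varepsilon\in[0,\infty]$ and $\kappa_s=\kappa_{p,\varepsilon}(X_s,Y_s)$. Let $\tau\le T$ be a stopping time with $\int_0^\tau\kappa_s^+\,ds<\infty$ a.s. Then for all $A,B\in(0,\infty)$ and $q,r\in(0,\infty]$ with $\frac1p+\frac1q=\frac1r$,*
$$\begin{aligned}\|X_\tau-Y_\tau\|_r\le{}&\Big\|\exp\int_0^\tau\Big[\kappa_s+\frac{1-1/p}{A}+\frac{1/2-1/p}{B}\Big]^+ds\Big\|_q\\
&\times\Big(\|X_0-Y_0\|_p+A^{1-\frac1p}\|a-\mu(Y)\|_{p,\tau}+B^{\frac12-\frac1p}\sqrt{(p-1)(1+\tfrac1\varepsilon)}\,\|b-\sigma(Y)\|_{p,\tau}\Big).\end{aligned}$$

The convergence theorem uses functions $U_0\in C^2(H,[0,\infty))$ and $U_1\in C(D,[0,\infty))$, and constants $\alpha,\beta\in[0,\infty)$, with
$$\langle\nabla U_0,\mu\rangle+\tfrac12\operatorname{tr}(\sigma\sigma^*\nabla^2U_0)+\tfrac12|\sigma^*\nabla U_0|^2+U_1\le\alpha U_0+\beta .\tag{L}$$
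Given $q_0,q_1\in(0,\infty]$, put
$$\frac1q=\frac1{q_0}+\frac1{q_1},\qquad V=e^{-\alpha T}\Big(\frac{U_0}{q_0T}+\frac{U_1}{q_1}\Big),\qquad K=e^{\int_0^T\beta e^{-\alpha s}ds}\;\mathbb E e^{U_0(X_0)} .\tag{1}$$

**Theorem 2 (strong order 1/2; contains [HJ, Theorem 1.3 and Proposition 3.3]).** *Let $H=D=\mathbb R^d$ and $\mathcal U=\mathbb R^m$. Let $p\in[2,\infty)$, let $\varepsilon,c,k,L\in(0,\infty)$, and let $\frac1r=\frac1p+\frac1q$. Assume (L), $K<\infty$, and for all $x,y\in\mathbb R^d$:*

- **(A1)** *$|F(x)-F(y)|\le L(1+|x|+|y|)^k|x-y|$ for $F=\mu,\sigma,U_0,U_1$;*
- **(A2)** *$|x|^{1/c}\le c\,(1+U_0(x))$;*
- **(A3)** *$\kappa_{p,\varepsilon}(x,y)\le c+\frac12(V(x)+V(y))$.*

*For a partition $0=t_0<\dots<t_N=T$ with mesh $h$, put $R=\exp(|\ln h|^{1/2})$ and $\psi(v)=v/(1+|v|^2)$. Define $Y_0=X_0$ and, for $t\in(t_n,t_{n+1}]$,*
$$Y_t=Y_{t_n}+\mathbf 1_{\{|Y_{t_n}|<R\}}\,\psi(\Delta_t),\qquad \Delta_t=\mu(Y_{t_n})(t-t_n)+\sigma(Y_{t_n})(W_t-W_{t_n}).\tag{2}$$
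*Then there is a constant $C$, independent of the partition, such that*
$$\Big\|\sup_{t\le T}|X_t-Y_t|\Big\|_r\le C\sqrt h .$$

The hypotheses of [HJ] imply these, with $\beta=c$ and, in their Theorem 1.3, $\varepsilon=1/c$. Only (A1) for $U_0$ needs a comment. Their assumptions give $|\nabla U_0|\le C(1+U_0)^{1-\gamma}$ for some $\gamma\in(0,1)$. Thus $(1+U_0)^\gamma$ is Lipschitz, so $U_0$, and hence $\nabla U_0$, grows at most polynomially. We do not need their assumptions on the second and third derivatives of $U_0$ beyond $U_0\in C^2$. Our conclusion also has the supremum inside the norm.

## 2. Earlier proofs and what is new

**Theorem 1.** In [HJ], this is reached through a general perturbation formula for functions of the pair $(X,Y)$, specialised afterwards to $|x-y|^p$. Hudde, Hutzenthaler and Mazzonetto [HHM] obtain sharper variants using a nonlinear Gronwall inequality. Dai and Wang [DW1, Lemma 3.1] apply Itô's formula directly to $X-Y$ in finite dimensions. Section 3 follows the direct route, with the integrating factor of [HJ], and gives the full Hilbert space statement with its exact constants. That section condenses known ideas, and I claim no new idea for it.

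**Theorem 2.** This is where the difficulty lies. Inserting (A3) into Theorem 1 produces the factor $\exp(\frac12\int V(Y_s)\,ds)$. To bound it, [HJ] invokes the main result of Hutzenthaler, Jentzen and Wang [HJW]: the scheme (2) has exponential moments uniformly in $h$. That result is proved by establishing and iterating a delicate one-step exponential estimate. In [HJ] it also supplies the polynomial moments of the scheme and the probability that the scheme stops.

Hutzenthaler and Kisker [HK] and Dai and Wang [DW2] prove convergence theorems for differently tamed schemes. They too first prove exponential integrability of the scheme, which [HK] calls the core of their analysis. I know of no proof of Theorem 2 that avoids this step.

**The new proof removes this step.** It rests on two observations.

1. Until the error reaches a level $\delta\asymp R^{-k}$, we have $V(Y)\le V(X)+C$, provided $|X|$ stays below $R/2$. Up to that time, estimates for the exact solution suffice. Both $1/\delta$ and the trivial bound on $Y$ are of size $h^{-o(1)}$, so this localisation loses only a factor $h^{-o(1)}$.
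2. Since $\varepsilon>0$, hypothesis (A3) also holds with a slightly larger $p$ and a smaller $\varepsilon$. The extra integrability gains a positive power of $h$. This absorbs the loss, so both the order $1/2$ and the exponent $r$ are preserved.

The proof therefore also applies to a scheme for which exponential integrability is false (Corollary 5).

The individual tools are classical. Stopping the error at a threshold appears in Gyöngy [G]. Splitting off an exceptional event appears in Higham, Mao and Stuart [HMS]. Passing from stopping times to suprema is Lenglart's argument [Le]. Lemma 4 is essentially [CHJ, Corollary 2.4], followed by a Jensen argument used in [HJ]; we include its proof.

## 3. Proof of Theorem 1

**Lemma 3.** *Let $dZ=u\,dt+v\,dW$ be an $H$-valued Itô process, let $p\in[2,\infty)$, and let $\tau\le T$ be a stopping time. Let $\lambda,\rho\ge0$ be predictable, with $\int_0^\tau\lambda_s\,ds<\infty$ a.s. Suppose that a.s., for almost every time in $[0,\tau]$,*
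$$p|Z|^{p-2}\Big(\langle Z,u\rangle+\tfrac{p-1}2|v|^2-\lambda|Z|^2\Big)\le\rho .$$
*Then, for $q,r\in(0,\infty]$ with $\frac1p+\frac1q=\frac1r$,*
$$\|Z_\tau\|_r\le\Big\|\exp\int_0^\tau\lambda_s\,ds\Big\|_q\Big(\mathbb E|Z_0|^p+\mathbb E\int_0^\tau\rho_s\,ds\Big)^{1/p}.$$

*Proof.* We may assume that the last factor is finite. Put $\Lambda_t=\int_0^{t\wedge\tau}\lambda_s\,ds$. The function $|z|^p$ is $C^2$, with gradient $p|z|^{p-2}z$ and Hessian at most $p(p-1)|z|^{p-2}I$. Since $e^{-p\Lambda}\le1$, Itô's formula gives
$$0\le e^{-p\Lambda_t}|Z_{t\wedge\tau}|^p\le|Z_0|^p+\int_0^\tau\rho_s\,ds+M_t,$$
where $M$ is a continuous local martingale with $M_0=0$. Take expectations along a localising sequence. Fatou's lemma shows that $\|e^{-\Lambda_\tau}Z_\tau\|_p$ is at most the last factor in the claim. Now apply Hölder's inequality to $Z_\tau=e^{\Lambda_\tau}\cdot e^{-\Lambda_\tau}Z_\tau$. ∎

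*Proof of Theorem 1.* Take $Z=X-Y$, $u=\mu(X)-a$ and $v=\sigma(X)-b$. Put
$$f=|a-\mu(Y)|,\qquad g=\sqrt{(p-1)(1+1/\varepsilon)}\;|b-\sigma(Y)| .$$
We may assume $\|g\|_{p,\tau}<\infty$. With our conventions,
$$|v_1+v_2|^2\le(1+\varepsilon)|v_1|^2+(1+1/\varepsilon)|v_2|^2\tag{3}$$
for every $\varepsilon\in[0,\infty]$. Therefore
$$\langle Z,u\rangle+\tfrac{p-1}2|v|^2\le\kappa|Z|^2+|Z|f+\tfrac12g^2.$$
Young's inequality gives
$$p|Z|^{p-1}f\le\frac{p-1}{A}|Z|^p+A^{p-1}f^p,\qquad \frac p2|Z|^{p-2}g^2\le\frac{p-2}{2B}|Z|^p+B^{\frac p2-1}g^p.\tag{4}$$
So Lemma 3 applies with
$$\lambda=\Big[\kappa+\frac{1-1/p}A+\frac{1/2-1/p}B\Big]^+,\qquad\rho=A^{p-1}f^p+B^{\frac p2-1}g^p .$$
Subadditivity of $x\mapsto x^{1/p}$ finishes the proof. ∎

The variant [HJ, Theorem 2.10], with an arbitrary predictable process $\chi$, is also a case of Lemma 3. Take $\lambda=[\kappa+\chi]^+$ and $\rho=p|Z|^{p-2}[\langle Z,\mu(Y)-a\rangle+\frac12g^2-\chi|Z|^2]^+$.

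## 4. The exact solution

**Lemma 4.** *Suppose that (L) holds along the paths of $X$ and that $K<\infty$. Then for every stopping time $\tau\le T$,*
$$\mathbb E\exp\Big(e^{-\alpha T}\Big[U_0(X_\tau)+\int_0^\tau U_1(X_s)\,ds\Big]\Big)\le K.\tag{5}$$
*Moreover,*
$$\Big\|\exp\int_0^TV(X_s)\,ds\Big\|_q\le K^{1/q}.\tag{6}$$

*Proof.* Let $M_t=\int_0^te^{-\alpha s}\langle\nabla U_0(X_s),\sigma(X_s)\,dW_s\rangle$. Itô's formula, (L) and $e^{-2\alpha s}\le e^{-\alpha s}$ give
$$e^{-\alpha t}U_0(X_t)+\int_0^te^{-\alpha s}U_1(X_s)\,ds\le U_0(X_0)+\int_0^T\beta e^{-\alpha s}ds+M_t-\tfrac12[M]_t .$$
The exponential of the right side is a nonnegative local martingale with initial mean $K$, hence a supermartingale. Optional stopping and $U_0,U_1\ge0$ give (5).

Now put
$$\xi_0=\exp\Big(\frac{e^{-\alpha T}}{T}\int_0^TU_0(X_s)\,ds\Big),\qquad \xi_1=\exp\Big(e^{-\alpha T}\int_0^TU_1(X_s)\,ds\Big).$$
Both have mean at most $K$ by (5); for $\xi_0$, first apply Jensen's inequality to the time average. Hölder's inequality for $\xi_0^{1/q_0}\xi_1^{1/q_1}$ gives (6). ∎

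## 5. Proof of Theorem 2

Put
$$S=\sup_{t\le T}|X_t|,\qquad \mathcal E=\sup_{t\le T}|X_t-Y_t|,\qquad\delta=\tfrac12R^{-k}\le\tfrac12 .$$
Constants $C$ may change from line to line. They never depend on the partition or on the threshold $\eta$ introduced below.

**Preliminaries.** Define $p'>p$ and $r'>r$ by
$$(p'-1)(1+\varepsilon/2)=(p-1)(1+\varepsilon),\qquad\frac1{r'}=\frac1{p'}+\frac1q .$$
Then $\kappa_{p',\varepsilon/2}=\kappa_{p,\varepsilon}$.

Apply (5) at the first time $|X|\ge x$, or at $T$ if there is no such time. By (A2) and Markov's inequality,
$$\mathbb P(S\ge x)\le C\exp(-e^{-\alpha T}x^{1/c}/c)\qquad(x>0).$$
In particular, $S$ has all moments. As $h\downarrow0$, the radius $R$ grows more slowly than every positive power of $1/h$, and faster than every power of $|\ln h|$. Hence, for every $\nu>0$ and all $h\in(0,T]$,
$$R\le C_\nu h^{-\nu},\qquad\mathbb P(S\ge R/2)\le C_\nu h^\nu.\tag{7}$$

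**Step 1: stop while $Y$ is close to $X$.** Fix $\eta\in(0,\delta]$ and let
$$\tau=T\wedge\inf\{t\in[0,T]:\ |X_t|\ge R/2\ \text{ or }\ |X_t-Y_t|\ge\eta\}.$$
For $s<\tau$ we have $|Y_s|<R$ and $|Y_s|\le S+1$. By (A1),
$$|U_i(Y_s)-U_i(X_s)|\le L(3R)^k\delta\le3^kL\qquad(i=0,1).$$
Thus (A3) gives
$$\kappa_{p',\varepsilon/2}(X_s,Y_s)\le C+V(X_s)\qquad(s<\tau).\tag{8}$$

**Step 2: the local errors.** The map $\psi$ is smooth and odd, $\psi'(0)=I$, and its first three derivatives are bounded. In particular $\psi(0)=0$ and $\psi''(0)=0$. The mean value inequality gives
$$|\psi(v)|+|\psi'(v)-I|+|\psi''(v)|\le C|v|.\tag{9}$$
By Itô's formula, $Y$ is an Itô process. For $s\in(t_n,t_{n+1}]$, write $y=Y_{t_n}$, and let $\sigma_j$ be the columns of $\sigma$. The coefficients of $Y$ vanish if $|y|\ge R$. Otherwise they are
$$a_s=\psi'(\Delta_s)\mu(y)+\tfrac12\sum_{j=1}^m\psi''(\Delta_s)\big(\sigma_j(y),\sigma_j(y)\big),\qquad b_s=\psi'(\Delta_s)\sigma(y).$$
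If $s<\tau$, then $|y|<R$, $Y_s-y=\psi(\Delta_s)$ and $|y|,|Y_s|\le S+1$. By (A1), $|\mu(y)|+|\sigma(y)|\le C(1+S)^{k+1}$. So (A1) and (9) give
$$|a_s-\mu(Y_s)|+|b_s-\sigma(Y_s)|\le C(1+S)^{2k+2}|\Delta_s|\le C(1+S)^{3k+3}\big(h+|W_s-W_{t_n}|\big).$$
Since $S$ has all moments and $\|W_s-W_{t_n}\|_{2p'}\le C\sqrt h$, the Cauchy–Schwarz inequality yields
$$\|a-\mu(Y)\|_{p',\tau}+\|b-\sigma(Y)\|_{p',\tau}\le C\sqrt h.\tag{10}$$

**Step 3: a tail bound.** Apply Theorem 1 with $p'$, $\varepsilon/2$ and $A=B=1$. Its integrability hypothesis holds by (8). By (8), (6) and (10),
$$\|X_\tau-Y_\tau\|_{r'}\le C\sqrt h .$$
On the event $\{\mathcal E\ge\eta,\ S<R/2\}$, continuity gives $|X_\tau-Y_\tau|=\eta$. Markov's inequality, (7) with $\nu=r'/2$, and $\eta\le1$ therefore give
$$\mathbb P(\mathcal E\ge\eta)\le C\big(\sqrt h/\eta\big)^{r'}\qquad\text{for all }\eta\in(0,\delta].\tag{11}$$

**Step 4: integrate.** Using (11) and substituting $\eta=x\sqrt h$, we obtain
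$$\mathbb E(\mathcal E\wedge\delta)^r=\int_0^\delta r\eta^{r-1}\,\mathbb P(\mathcal E\ge\eta)\,d\eta\le h^{r/2}\int_0^\infty rx^{r-1}\min(1,Cx^{-r'})\,dx\le Ch^{r/2}.\tag{12}$$
The last integral is finite because $0<r<r'$.

For errors larger than $\delta$, a trivial bound suffices. The scheme moves only from points of norm less than $R$, and then by at most $1/2$. Hence $|Y_t|\le|X_0|+R+1$ and $\mathcal E\le2S+R+1$, so
$$\|\mathcal E\|_\ell\le C_\ell R\qquad\text{for every }\ell\in(0,\infty).\tag{13}$$
Fix $\theta\in(r/r',1)$. Hölder's inequality, (13), and (11) with $\eta=\delta$ give
$$\mathbb E\big[\mathcal E^r\mathbf 1_{\{\mathcal E>\delta\}}\big]\le\|\mathcal E\|_{r/(1-\theta)}^r\,\mathbb P(\mathcal E\ge\delta)^\theta\le CR^{\,r+k\theta r'}h^{\theta r'/2}\le Ch^{r/2}.\tag{14}$$
The last inequality uses $\theta r'>r$ and (7). Adding (12) and (14) proves Theorem 2. ∎

## 6. Stopping alone, or taming alone

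**Corollary 5.** *Assume the hypotheses of Theorem 2.*

*(a) If $\psi$ in (2) is replaced by the identity, which gives the stopped Euler–Maruyama scheme, then $\|\mathcal E\|_r\le C\sqrt h$.*

*(b) If instead the indicator in (2) is deleted and the grid is uniform, then $\|\mathcal E\|_{r/3}\le C\sqrt h$.*

*Proof.* The identity satisfies (9), and the indicator equals $1$ before $\tau$. So Steps 1–3, and hence (11), hold for both schemes. Only (13) changes.

(a) A step has length at most $CR^{k+1}(1+\sup_{t\le T}|W_t|)$. Hence $\|\mathcal E\|_\ell\le C_\ell R^{k+1}$. This changes only the power of $R$ in (14).

(b) Here $|Y_t|\le|X_0|+N/2$, so $\|\mathcal E\|_\ell\le C_\ell/h$. With $\theta$ as before,
$$\mathbb E\big[\mathcal E^{r/3}\mathbf 1_{\{\mathcal E>\delta\}}\big]\le Ch^{-r/3}R^{k\theta r'}h^{\theta r'/2}\le Ch^{r/6}.$$
By (12) and Jensen's inequality, also $\mathbb E(\mathcal E\wedge\delta)^{r/3}\le Ch^{r/6}$. ∎

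In (a), the exponential integrability used in the earlier proofs can fail, as observed in [HJW, Lemma 5.1]. Indeed, suppose that $X_0$ is deterministic, $|X_0|<R$ and $\sigma(X_0)\ne0$. Then $Y_{t_1}$ is a nonconstant Gaussian vector. If $U_0(x)/|x|^2\to\infty$ as $|x|\to\infty$, it follows that $\mathbb Ee^{\gamma U_0(Y_{t_1})}=\infty$ for every $\gamma>0$. This obstruction motivated the taming of Brownian increments in [HK]. Part (a) shows that it does not affect the strong rate.

## 7. The Galerkin estimate

The Galerkin application in [HJ] follows directly from Lemmas 3 and 4. Return to the Hilbert space setting. Let $P\in L(H)$ with $P(H)\subseteq D$, and suppose that $Y_0=PX_0$, $a=P\mu(Y)$ and $b=P\sigma(Y)$.

Assume (L) on $D$. Assume also that $\hat U_0,\hat U_1,\hat\alpha,\hat\beta$ satisfy (L) on $P(H)$ for the coefficients $P\mu,P\sigma$. Given $\hat q_0,\hat q_1\in(0,\infty]$, define $\hat q,\hat V,\hat K$ as in (1), with $Y_0$ in place of $X_0$.

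**Proposition 6.** *Let $K,\hat K<\infty$, $p\in[2,\infty)$, $c\ge0$ and $\frac1r=\frac1p+\frac1q+\frac1{\hat q}$. Let $\varphi:D\to\mathbb R$ be Borel. Suppose that for all $x\in D$ and $y\in P(H)$,*
$$\langle Px-y,P\mu(x)-P\mu(y)\rangle+\tfrac{p-1}2|P\sigma(x)-P\sigma(y)|^2\le\tfrac12\varphi(x)^2+\big(c+V(x)+\hat V(y)\big)|Px-y|^2 .$$
*Then for every $t\in[0,T]$,*
$$\|PX_t-Y_t\|_r\le T^{\frac12-\frac1p}\,e^{\frac12-\frac1p+cT}\,K^{1/q}\hat K^{1/\hat q}\,\|\varphi(X)\|_{p,T}.$$

*Proof.* We have $Y_t=P\big(X_0+\int_0^t\mu(Y_s)\,ds+\int_0^t\sigma(Y_s)\,dW_s\big)\in P(H)$. By the second inequality in (4), with $B=T$ and $g=|\varphi(X)|$, Lemma 3 applies to $Z=PX-Y$ with
$$\lambda=c+V(X)+\hat V(Y)+\frac{1/2-1/p}T,\qquad\rho=T^{\frac p2-1}|\varphi(X)|^p .$$
Bound the exponential factor by Hölder's inequality and by (6) for $X$ and for $Y$. ∎

By (3), the hypothesis of [HJ, Theorem 1.4] implies the one above. For $r\ge1$, adding $\|(I-P)X_t\|_r$ gives their bound on $\|X_t-Y_t\|_r$ with the same constant. For $r<1$, the quasi-triangle inequality gives it with an extra factor $2^{1/r-1}$.
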